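\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{Structural stability of the two dimensional piston problem\\ for the isentropic Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A piston expanding uniformly from a point into a gas at rest drives a shock ahead of it. We prove that the two dimensional isentropic Euler system has a self-similar solution of this kind for every smooth piston sufficiently close to a disc. The solution is locally unique and depends Lipschitz continuously on the piston. No symmetry or nondegeneracy is required of the shape, and the background shock may have any strength. Unless the piston is a disc centered at the origin, the vorticity blows up at its surface and is not square integrable. The proof combines the deformation-curl decomposition with a weighted estimate of Rayleigh type which needs no sign condition on the vorticity.
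\end{abstract}

\begin{center}
\begin{minipage}{5.5in}
Mathematics Subject Classifications 2020: 35L67, 35M12, 35R35, 76H05, 76L05.\\
Key words: piston problem, self-similar transonic shock, deformation-curl decomposition, vortical layer, Rayleigh multiplier.
\end{minipage}
\end{center}

\section{Introduction and main results}

We study the motion of a gas pushed by an expanding piston in the plane. The density $\rho$ and the velocity $u$ satisfy
\begin{equation}\label{euler}
\p_t\rho+\dv(\rho u)=0,\qquad \p_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=0,
\end{equation}
where $p=\rho^\gamma$ and $\gamma>1$. The sound speed is $c=\sqrt{p'(\rho)}$ and the enthalpy is $h=c^2/(\gamma-1)$. Initially the gas is at rest with density $\rho_0>0$. Let $X$ be the position, and let $(r,\vp)$, $\vp\in\T=\mathbb R/2\pi\mathbb Z$, be the polar coordinates of $\xi=X/t$. For $t>0$ the piston occupies the region
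\[
r\le r_0e^{f(\vp)} .
\]
The data are invariant under dilations of space and time, so we look for solutions depending only on $\xi$. In terms of the pseudo-velocity $v=u-\xi$, the problem behind the shock is
\begin{equation}\label{ss}
\dv(\rho v)+2\rho=0,\qquad (v\cdot\nabla)v+v+\nabla h=0,\qquad v\ \text{tangent to the piston}.
\end{equation}

For a round piston this is a system of ordinary differential equations, studied by Taylor \cite{T46}; see also \cite{CF48}. Symmetric pistons, including those with variable speed, are treated in \cite{CWZ04,CCWW05,ZYZ26}. The closest earlier work is that of S. Chen \cite{C03}, who solved the problem for nearly circular pistons without symmetry in the model of potential flow. The related problem of steady flow past a nonsymmetric pointed body is studied in \cite{C01,CL05}. The constructions of self-similar transonic shocks in \cite{CF10,EL08} also concern potential flow. To our knowledge, the problem of a noncircular piston has remained open for the Euler system.

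The obstacle is the vorticity created by a shock of variable strength. Serre \cite{S07} observed that this vorticity becomes singular in self-similar flows. For steady transonic shocks in nozzles, vorticity is handled effectively by the deformation-curl decomposition of Weng and Xin \cite{WX19,WX23}, which Weng, Zhang and Zhou \cite{WZZ25} applied to isentropic flows with an external force. The Bernoulli function and one component of the vorticity are transported from the shock, the velocity solves a first order elliptic system, and the jump conditions are split into data for these equations and an equation for the front. We apply this idea to \eqref{ss}, viewed as a steady system with a sink and a drag force. In a nozzle, every particle leaves after a bounded time. Here none leaves, and all streamlines accumulate on the piston.

Let the shock be $r=r_se^{\zeta(\vp)}$, with outward unit normal $\nu$ and normal speed $s=\xi\cdot\nu$. The Rankine-Hugoniot conditions and the entropy condition say that $s>c(\rho_0)$ and that, just behind the shock,
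\begin{equation}\label{RH}
\rho=\rho_H(s),\qquad u=u_H(s)\nu .
\end{equation}
The smooth functions $\rho_H>\rho_0$ and $u_H>0$ are determined by
\begin{equation}\label{hug}
\rho_H(s-u_H)=\rho_0s,\qquad p(\rho_H)-p(\rho_0)=\rho_0su_H ,
\end{equation}
and they satisfy $0<s-u_H<c(\rho_H)$. The circular solution is classical, and we recall its construction in the Appendix.

\begin{lemma}\label{bg}
For each $r_s>c(\rho_0)$ there are $r_0\in(0,r_s)$ and a smooth solution $(\bar\rho(r),\bar v(r)e_r)$ of \eqref{ss}--\eqref{RH} on $[r_0,r_s]$ with $f=\zeta=0$. It satisfies $\bar v(r_0)=0$ and $-c(\bar\rho)<\bar v<0$ on $(r_0,r_s]$.
\end{lemma}

We fix any such solution, call it the background, and mark its quantities by a bar.

\begin{theorem}\label{main}
There are $\eps_0,C>0$, depending only on the background, with the following property. If $f\in C^\infty(\T)$ and $\eps:=\|f\|_{C^{12}}\le\eps_0$, then \eqref{ss}--\eqref{RH} has a solution in the layer $\mathcal L=\{r_0e^{f}<r\le r_se^{\zeta}\}$ such that:
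\begin{enumerate}[(i)]
\item The shock satisfies the entropy condition, and $\|\zeta\|_{C^{10}}\le C\eps$.
\item $(\rho,u)$ is of class $C^9$ in $\mathcal L$, and H\"older continuous with exponent $\frac12-C\eps$ in $\overline{\mathcal L}$.
\item The solution is $O(\eps)$-close to the background, is unique near it, and depends Lipschitz continuously on $f$, in the sense of Theorem \ref{thm2}.
\item The vorticity $\omega=\curl u$ satisfies $|\omega|\le C\eps\,\mathrm{dist}(\xi,\text{piston})^{-1/2-C\eps}$. If $f$ is not constant, then $\omega\notin L^2(\mathcal L)$.
\end{enumerate}
\end{theorem}

Extended by the state at rest, this is a global in time entropy solution of the piston problem for \eqref{euler}. We do not treat the nonisentropic system or three space dimensions.

Let us describe the main difficulty. If $y$ measures the distance to the piston, the normal pseudo-velocity is of order $y$, while $\omega$ is of order $\eps y^{-1/2}$. The linearized vorticity equation contains the perturbed normal velocity multiplied by $\p_y\omega\sim\eps y^{-3/2}$. At tangential frequency $1/y$ this term has size $\eps y^{-1/2}$ relative to the damping, so it is not a small perturbation for any $\eps>0$. If $\p_y\omega$ had a sign, one could cancel it by dividing by $\p_y\omega$ in the energy estimate. That is Rayleigh's multiplier \cite{R80}, used for the hydrostatic Euler equations in \cite{B99,G99,MW12}. In our problem $\p_y\omega$ changes sign, and its zeros may be degenerate.

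We prove instead that, up to a positive weight, the normal derivative of $\omega/\rho$ is the sum of a function that varies slowly across the layer and a multiple of the tangential velocity (Lemma \ref{structure}). The first part is cancelled by a compressible form of Rayleigh's identity. The second part is removed by a change of unknown. No information on the stagnation points of the flow along the piston is needed. The resulting estimates are uniform for a family of problems with a slightly porous piston, which we solve by degree theory.

Section \ref{sec2} contains the decomposition and reduces the problem to a fixed domain. The estimates and the proof of the theorem are in Section \ref{sec3}. The Appendix treats the background and the problem linearized about it.

\section{The reformulation of the piston problem}\label{sec2}

\subsection{The deformation-curl decomposition of the self-similar system}

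Put $B=\frac12|v|^2+h$, $\Om=\omega/\rho$ and $D=v\cdot\nabla$. We regard $\rho$ and $c$ as functions of $B-\frac12|v|^2$. With $v^\perp=(-v_2,v_1)$, the momentum equation is
\begin{equation}\label{crocco}
\nabla B+v+\rho\Om v^\perp=0 .
\end{equation}
Taking its product with $v$ and its curl, and using the mass equation, we obtain the transport equations
\begin{equation}\label{tr}
DB=-|v|^2,\qquad D\Om=\Om .
\end{equation}
The first of them turns the mass equation into the first equation of the deformation-curl system
\begin{equation}\label{dc}
\sum_{i,j=1}^2(c^2\de_{ij}-v_iv_j)\p_iv_j+2c^2-|v|^2=0,\qquad \curl v=\rho\Om .
\end{equation}
This system is elliptic when $|v|<c$.

\subsection{The conditions on the shock front}

Let $x=\log r$ and write $v\cdot d\xi=a_1dx+a_2d\vp$. Define $S(s)=h(\rho_H)-h(\rho_0)+\frac12u_H^2-su_H$. By \eqref{hug}, $dh(\rho_H)=(1-u_H/s)\,d(su_H)$, so
\begin{equation}\label{Sprime}
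S'(s)=-u_H^2/s<0 .
\end{equation}
On the shock we have $s=r/\sqrt{1+\zeta'^2}$. There \eqref{RH} and the tangential component of \eqref{crocco} give
\begin{equation}\label{shock}
\begin{aligned}
&a_1=su_H(s)-r^2, &&\zeta'=-\frac{a_2}{a_1+r^2},\\
&B=h(\rho_0)+\frac{r^2}2+S(s),\qquad &&\Om=\Om_0:=\frac1{m_0}\frac{d}{d\vp}S(s),
\end{aligned}
\end{equation}
where $m_0(\vp)=-\rho(a_1-\zeta'a_2)>0$ is the mass flux.

\begin{lemma}\label{equiv}
Let $v,B,\Om\in C^1$ satisfy \eqref{tr}, \eqref{dc} and \eqref{shock} with some $C^2$ function $s(\vp)$. Suppose that every streamline comes from the shock and crosses it transversally. Then the differential equations in \eqref{ss} hold. If $s$ is the normal speed, then \eqref{RH} holds as well.
\end{lemma}

\begin{proof}
The first equations of \eqref{tr} and \eqref{dc} give the mass equation. The left side of \eqref{crocco} then has curl $\rho\Om+\dv(\rho\Om v)=0$. It is orthogonal to $v$, and its tangential component on the shock vanishes. Its local potential is therefore constant along the shock and along the streamlines, which proves \eqref{crocco}. The first three conditions in \eqref{shock} determine $v$ and $\rho$ on the shock, and this gives the last assertion.
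\end{proof}

\subsection{The problem in a fixed domain}

Let $\bar K=\rho_0r_s^2/2$. Conservation of mass shows that $y=\bar K^{-1}\int_{r_0}^r\bar\rho\, r\,dr$ maps $[r_0,r_s]$ onto $[0,1]$. We regard the background quantities, including $\bar x=\log r$ and $\bar a=r\bar v$, as functions of $y$. Fix a smooth $\chi(y)$ equal to $1$ on $[0,\frac12]$ and to $0$ near $1$. We introduce coordinates $(y,\vp)$ in the perturbed layer by
\[
x=\bar x(y)+\chi(y)f(\vp)+(1-\chi(y))\zeta(\vp).
\]
The piston is $y=0$ and the shock is $y=1$. Set
\[
A=(x_ya_1,\ a_2+x_\vp a_1),\qquad m=\rho\,(a_1-x_\vp a_2,\ x_ya_2),\qquad K=r^2x_y\rho .
\]
From now until the Appendix, $\nabla=(\p_y,\p_\vp)$, and $\dv$, $\curl$ and integrals refer to these coordinates. Then $KD=m\cdot\nabla$, and the Euler system reads
\begin{gather}
\p_ym_1+\p_\vp m_2+2K=0,\qquad \p_yA_2-\p_\vp A_1=K\Om,\label{mc}\\
\p_yB+A_1=\Om m_2,\qquad \p_\vp B+A_2=-\Om m_1 .\label{cr}
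\end{gather}
We will use the following symmetry. If $\mathcal P=r^2x_yp$ is regarded as a function of $(y,\vp,A,B)$, then
\begin{equation}\label{pot}
(-m_1,-m_2,K)=\p\mathcal P/\p(A_1,A_2,B).
\end{equation}
For the background, $K=\bar K$ and $m=(-2\bar Ky,0)$. We write $U=(A_1-\bar A_1,A_2,B-\bar B)$, and define $w=(w_1,w_2)$ by
\[
a_1=e^{2\chi f}\bar a+yw_1+\chi f'w_2,\qquad a_2=w_2 .
\]
With the conormal derivatives $Z_1=y\p_y$ and $Z_2=\p_\vp$, we have
\begin{equation}\label{D}
D=(-2+e_1)Z_1+e_2Z_2 .
\end{equation}
Here $e=(e_1,e_2)$ is a smooth function of $y$ and $(w,f,f',\zeta,\zeta')$ which vanishes with the latter. Moreover $e_2=w_2/r^2$, and $e_1=w_1/(r^2\bar x')$ for $y\le\frac12$. In particular, the slip condition holds if $w$ is bounded. We use the notation
\[
|F|_j=\sum_{|\alpha|\le j}|Z^\alpha F|\quad\text{(pointwise)},\qquad \|(w,\zeta)\|_*=\sup|w|_4+\|\zeta\|_{C^5}.
\]
For small $\ka\ge0$ let $\DD_\ka=(\ka,1]\times\T$. Let $J_\ka$ be a standard mollifier on $\T$, with $J_0$ the identity.

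\medskip
\noindent\textbf{Problem $\mathrm P_\ka$.} Find $w\in C^4(\DD_\ka)$ and $\zeta\in C^5(\T)$, with $\|(w,\zeta)\|_*<\infty$, such that \eqref{tr}, \eqref{dc} and \eqref{shock} hold with $s=r/\sqrt{1+(J_\ka\zeta')^2}$. If $\ka>0$, require also that $w_1=0$ on $y=\ka$, that is,
\begin{equation}\label{porous}
m_1=-2\ka K\quad\text{on }y=\ka .
\end{equation}

Problem $\mathrm P_0$ is the piston problem. For $\ka>0$ the piston is porous, but by Lemma \ref{equiv} the equations \eqref{mc}--\eqref{cr} still hold exactly.

\begin{theorem}\label{thm2}
There are $\eps_0,\eta,C>0$ such that, for smooth $f$ with $\eps=\|f\|_{C^{12}}\le\eps_0$, Problem $\mathrm P_0$ has exactly one solution with $\|(w,\zeta)\|_*\le\eta$. It satisfies $\|(w,\zeta)\|_*+\sup|U|_5\le C\eps$. The solutions for two such pistons satisfy
\begin{equation}\label{lip}
\|U^{(2)}-U^{(1)}\|_{L^2}+\|\zeta^{(2)}-\zeta^{(1)}\|_{C^2}\le C\|f^{(2)}-f^{(1)}\|_{C^3}.
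\end{equation}
\end{theorem}

\section{A priori estimates and the proof of Theorem \ref{thm2}}\label{sec3}

A solution of $\mathrm P_\ka$ is called \emph{admissible} if
\[
\ka\le\eta,\qquad \eps=\|f\|_{C^{12}}\le\eta,\qquad \|(w,\zeta)\|_*\le\eta .
\]
The number $\eta$ will be decreased finitely many times. Constants $C$, and those implied by $\lesssim$ and $O(\cdot)$, do not depend on $\eta$, $\ka$ or the solution. We fix $\de=1/20$ and write
\[
\|F\|_\lambda=\|y^\lambda F\|_{L^2(\DD_\ka)},\qquad \|F\|=\|F\|_0,\qquad Y_\ell=[\ell,1]\times\T .
\]
We shall use Hardy's inequalities and the trace inequality in the forms
\begin{gather}
\Big\|\int_\ka^yF\Big\|_{-9/8}\le\frac85\|F\|_{-1/8},\qquad \Big\|\int_y^1F\Big\|_{-1/8}\le\frac83\|F\|_{7/8},\label{hardy}\\
y^{3/8}\|F(y,\cdot)\|_{L^2(\T)}\lesssim\|F\|_{-1/8}+\|Z_1F\|_{-1/8}.\label{trace}
\end{gather}
Steps 1--5 give estimates for admissible solutions. Solutions are constructed in Steps 6 and 7.

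\medskip
\textbf{Step 1. The vorticity near the piston.} Define the travel time $\tau$ and the label $\psi$ by $D\tau=1$ and $D\psi=0$, with $\tau=0$ and $\psi=\vp$ on $y=1$. The form $e^{2\tau}(m_2dy-m_1d\vp)$ is closed by \eqref{mc}. It annihilates $D$ and restricts to $m_0d\vp$ on the shock, so it equals $m_0(\psi)d\psi$. Hence
\begin{equation}\label{label}
\Om=\Om_0(\psi)e^\tau,\qquad \p_y\psi=e^{2\tau}Ke_2/m_0(\psi).
\end{equation}

\begin{lemma}\label{low}
For an admissible solution,
\[
|2\tau+\log y|\lesssim\eta|\log y|,\qquad |Z\tau|_2+|Z\psi|_2\lesssim y^{-C\eta},\qquad |\Om|_3\lesssim\eta y^{-1/2-C\eta},\qquad |U|_4\lesssim\eta .
\]
If $\Om_0\in C^4$, then also $|\Om|_4\lesssim\|\Om_0\|_{C^4}\,y^{-1/2-C\eta}$.
\end{lemma}

\begin{proof}
We have $|e|_4\lesssim\eta$ and $D\log y=-2+e_1$, which gives the first bound. For $|\alpha|\le4$, \eqref{D} gives $|[Z^\alpha,D]F|\lesssim\eta|ZF|_{|\alpha|-1}$. Gronwall's inequality along streamlines yields the bounds on $\tau$, $\psi$ and $\Om$, since $\|\Om_0\|_{C^3}\lesssim\eta$.

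Thus $\Om$ is integrable in $y$. Integrating the first equation in \eqref{cr} from the shock gives $|B-\bar B|\lesssim\eta$ for as long as $B-\bar B$ stays small, and hence everywhere by continuity. Finally, \eqref{cr} expresses $Z_1B$ and $Z_2B$ as smooth functions of $(y,w,B,y\Om,f,f',\zeta,\zeta')$. Induction on the order gives $|B-\bar B|_4\lesssim\eta$.
\end{proof}

The next lemma replaces Rayleigh's sign condition.

\begin{lemma}\label{structure}
For an admissible solution there are $C^1$ functions $\mu>0$, $\beta$ and $q$ such that
\begin{equation}\label{split}
K^{-1}\p_y\Om=\beta K/\mu+qe_2
\end{equation}
and
\[
y^{3/2+\de}\lesssim\mu\lesssim y^{3/2-\de},\quad D\log\mu=-3+O(\eta),\quad |\beta|+|\nabla\beta|\lesssim\eta y^{-\de},\quad |q|_1\lesssim\eta y^{-3/2-\de}.
\]
\end{lemma}

Note that the full gradient of $\beta$ is controlled, and not only its conormal derivatives.

\begin{proof}
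The curl equation gives $(1+\chi f'x_\vp)\p_ya_2=K\Om+O(\eta)$. Together with \eqref{label}, this shows that $b=\Om_0(\psi)$ and $e_2$ satisfy
\begin{equation}\label{ode}
\p_yb=k_1e_2,\qquad \p_ye_2=k_2b+O(\eta),
\end{equation}
where
\[
k_1=\frac{\Om_0'(\psi)Ke^{2\tau}}{m_0(\psi)},\qquad k_2=\frac{Ke^\tau}{r^2(1+\chi f'x_\vp)} .
\]
By Lemma \ref{low}, $|k_1|_1\lesssim\eta y^{-1-C\eta}$ and $|k_2|_1\lesssim y^{-1/2-C\eta}$. On each line $\vp=\text{const}$ we solve the adjoint system
\[
g_1=1-\int_y^1k_2g_2,\qquad g_2=-\int_y^1k_1g_1 .
\]
The resulting equation for $g_1$ is a contraction in the maximum norm, with constant $O(\eta)$. The same holds for the equation for $\p_\vp g_1$. Hence $|g_1-1|_1\lesssim\eta$ and $|g_2|_1\lesssim\eta y^{-\de/2}$. Put $\beta=g_2e_2-g_1b$. The terms containing $k_1$ and $k_2$ cancel in $\p_y\beta$, so $\p_y\beta=O(\eta)g_2$. The bounds on $\beta$ and $\p_\vp\beta$ are immediate.

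Next let $\vartheta=-Z_1\tau$. On $y=1$ we have $\vartheta=\frac12+O(\eta)$. By \eqref{D} and \eqref{ode},
\[
D\vartheta=-(Z_1e_1)\vartheta+(Z_1e_2)Z_2\tau=O(\eta)\vartheta+O(\eta y^{1/3}).
\]
The integrating factor is $e^{O(\eta\tau)}$, and its product with the last term has integral $O(\eta)$ along a streamline. Thus $y^{C\eta}\lesssim\vartheta\lesssim y^{-C\eta}$ and $D\log\vartheta=O(\eta)$. Now substitute $b=(g_2e_2-\beta)/g_1$ in $\p_y\Om=e^\tau(k_1e_2-\vartheta b/y)$. This gives \eqref{split} with
\[
\mu=\frac{K^2g_1\,ye^{-\tau}}{\vartheta},\qquad q=\frac{e^\tau}{K}\Big(k_1-\frac{\vartheta g_2}{yg_1}\Big).
\]
Since $\bar K$ is constant, $D\log K=O(\eta)$. The remaining bounds follow.
\end{proof}

The divergence of the vector field $D$ is $-2+O(\eta)$. Integration by parts therefore gives the basic transport estimate
\begin{equation}\label{energy}
\int\mu G\,(D-1)G\ \ge\ \Big(\frac32-C\eta\Big)\|\mu^{1/2}G\|^2-C\|G(1,\cdot)\|_{L^2(\T)}^2 ,
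\end{equation}
because the boundary term on $y=\ka$ is nonnegative.

\medskip
\textbf{Step 2. Estimates away from the piston.} For two admissible solutions with the same $\ka$, we denote the second minus the first by a dot, and put
\[
d=\|\dot f\|_{C^3}+\|\dot U\|+\|\dot\zeta\|_{L^2}.
\]

\begin{lemma}\label{outer}
Let $2\ka\le\ell\le\frac12$ and $\ell>0$. Then
\[
\|\dot\zeta\|_{C^{2,1/2}}+\|\dot U\|_{C^{1,1/2}(Y_\ell)}+\|\dot\Om\|_{C^{0,1/2}(Y_\ell)}\le C_\ell\, d .
\]
A smooth admissible solution satisfies
\[
\|\zeta\|_{C^{10,1/2}}+\|U\|_{C^{9,1/2}(Y_\ell)}+\|\Om\|_{C^{8,1/2}(Y_\ell)}\le C_\ell\big(\eps+\|U\|+\|\zeta\|_{L^2}\big).
\]
\end{lemma}

\begin{proof}
We use the local estimates of \cite{ADN64}. A first order elliptic $2\times2$ system with $C^1$ coefficients gains one derivative in $L^p$, $1<p<\infty$, and in $C^{0,1/2}$, both in the interior and at a boundary where one component is prescribed. The same holds in $C^{j,1/2}$ if the coefficients belong to that class.

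Put $\Lambda=d+\|\dot\zeta\|_{C^{1,1/2}}+\eta\|\dot\zeta\|_{C^{2,1/2}}$. Since $s$ depends on $J_\ka\zeta'$ through its square, \eqref{shock} gives
\[
\|\dot a_1(1,\cdot)\|_{C^{1,1/2}}+\|\dot\Om_0\|_{C^{0,1/2}}\lesssim\Lambda .
\]
Backward streamlines stay in $Y_\ell$. So the transport equation bounds $\dot\Om$ in $L^2$, $L^4$ or $C^{0,1/2}$ on $Y_\ell$ by $\Lambda$ and the same norm of $\dot U$. On any smaller strip, \eqref{dc} and \eqref{cr} then bound $\dot U$ in $H^1$, $W^{1,4}$ or $C^{1,1/2}$, respectively. Since $H^1\subset L^4$ and $W^{1,4}\subset C^{0,1/2}$, three rounds of this argument bound the stated norms of $\dot U$ and $\dot\Om$ by $C_\ell\Lambda$. For $\ell=\frac12$, the equation for $\zeta'$ in \eqref{shock} now gives $\|\dot\zeta\|_{C^{2,1/2}}\lesssim\Lambda$. Absorbing the term with $\eta$ and interpolating, we obtain $\Lambda\lesssim d$.

For the second assertion, first compare the solution with the background. Then proceed by induction on $j=1,\dots,8$, using
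\[
\|(a_1-\bar a)(1,\cdot)\|_{C^{j+1,1/2}}+\|\Om_0\|_{C^{j,1/2}}\lesssim\|\zeta\|_{C^{j+1,1/2}}+\eta\|\zeta\|_{C^{j+2,1/2}} .
\]
Transport gives the $C^{j,1/2}$ bound on $\Om$. Equations \eqref{dc} and \eqref{cr} give the $C^{j+1,1/2}$ bound on $a$ and $B$. The equation for $\zeta'$ gives the $C^{j+2,1/2}$ bound on $\zeta$, in which the term with $\eta$ is again absorbed.
\end{proof}

\textbf{Step 3. The linear estimate up to the piston.} Fix an admissible solution, and let $H$ be the Hessian of $\mathcal P$ in $(A,B)$ along it. In this step the dotted quantities are any $C^1$ functions satisfying
\begin{align}
&(-\dot m_1,-\dot m_2,\dot K)=H\dot U+R_0,\qquad \dot U=(\dot A_1,\dot A_2,\dot B),\label{L0}\\
&\dv\dot m+2\dot K=0,\qquad \dot m_1=-2\ka\dot K\ \text{ on }y=\ka,\label{L1}\\
&\curl\dot A=K\dot\Om+\Om\dot K+R_1,\label{L2}\\
&\p_y\dot B+\dot A_1=m_2\dot\Om+\Om\dot m_2+R_2,\qquad \p_\vp\dot B+\dot A_2=-m_1\dot\Om-\Om\dot m_1+R_3,\label{L3}\\
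&(D-1)\dot\Om+K^{-1}\dot m_1\p_y\Om=R_4 .\label{L4}
\end{align}
If $\ka=0$, we assume that $|\dot U|_1+|R_0|_1+|\dot m_1|/y+y^{2/3}|\dot\Om|$ is bounded. Then no boundary terms arise at $y=0$. With a small constant $y_0$ to be fixed below, put
\begin{align*}
\cN&=\|\dot U\|_{-1/8}+\|\nabla\dot U\|_{7/8},\\
\cR&=\big\||R_0|_1+|R_3|\big\|_{-1/8}+\big\||R_1|+|\p_\vp R_1|+|R_2|\big\|_{7/8}+\|\mu^{1/2}R_4\|\\
&\qquad+\|\dot U\|_{C^1(Y_{y_0/2})}+\|\dot\Om(1,\cdot)\|_{L^2(\T)} .
\end{align*}
Integrating \eqref{L1}, we write
\begin{equation}\label{Psi}
\dot m_1=-\p_\vp\Psi+n,\qquad \Psi=\int_\ka^y\dot m_2,\qquad n=-2\ka\dot K(\ka,\cdot)-2\int_\ka^y\dot K .
\end{equation}
By \eqref{L0}, \eqref{hardy} and \eqref{trace},
\begin{equation}\label{aux}
\big\||\dot m|_1+|\dot K|_1\big\|_{-1/8}+\|\Psi\|_{-9/8}+\|n\|_{-9/8}\lesssim\cN':=\cN+\cR .
\end{equation}

\begin{proposition}\label{linear}
For suitable $y_0$ and small $\eta$, we have $\cN+\|\mu^{1/2}\dot\Om\|\lesssim\cR$.
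\end{proposition}

\begin{proof}
\emph{The elliptic part.} We first show that
\begin{equation}\label{ell}
\cN\lesssim\|\dot\Om\|_{7/8}+\cR .
\end{equation}
Let $\theta(y)$ be a cutoff equal to $1$ for $y\le y_0/2$ and to $0$ for $y\ge y_0$. In this part, $\mathcal E$ denotes any quantity bounded by
\[
C(\eta+y_0)\cN+C\|\dot\Om\|_{7/8}+C_{y_0}\cR ,
\]
where $C$ is independent of $y_0$. At $y=0$ the background Hessian is diagonal. So there are constants $d_1,d_2>0$ such that
\[
\dot m_i=d_i\dot A_i+E_i,\qquad \big\||\theta E|_1\big\|_{-1/8}\le\mathcal E .
\]
Also $\|\curl(\theta\dot A)\|_{7/8}\le\mathcal E$, by \eqref{L2} and Lemma \ref{low}.

Let $\tilde\Psi=\int_\ka^y\theta\dot m_2$. As in \eqref{Psi}, $\theta\dot m_1=-\p_\vp\tilde\Psi+\tilde n$, and the norm $\|\tilde n\|_{-1/8}$ taken over $y\le y_0$ is at most $\mathcal E$. Multiplying $\curl(\theta\dot A)$ by $y^{-1/4}\tilde\Psi$ gives
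\[
\int y^{-1/4}\theta^2\dot A\cdot\dot m-\frac14\int y^{-5/4}\theta\dot A_2\tilde\Psi=\int y^{-1/4}\big(\theta\dot A_1\tilde n-\tilde\Psi\curl(\theta\dot A)\big).
\]
Since $\frac14\cdot\frac85<1$, the first inequality in \eqref{hardy} yields $\|\theta\dot A\|_{-1/8}\le\mathcal E$. The second one and the first equation in \eqref{L3} yield $\|\theta\dot B\|_{-1/8}\le\mathcal E$. Hence $\|\dot U\|_{-1/8}\le\mathcal E$, and \eqref{L3} gives $\|\nabla\dot B\|_{7/8}\le\mathcal E$.

The field $F=y^{7/8}\theta\,(\dot m_1+2y\dot K,\ \dot m_2)$ has $F_1=0$ on $y=\ka$. Thus $\int\det\nabla F=0$, and so
\[
\|\nabla F\|\lesssim\|\dv F\|+\|d_2^{-1}\p_yF_2-d_1^{-1}\p_\vp F_1\|\le\mathcal E .
\]
It follows that $\|\nabla\dot A\|_{7/8}\le\mathcal E$, so $\cN\le\mathcal E$. Fixing $y_0$ small, and then $\eta$, proves \eqref{ell}.

\emph{The transport part.} By \eqref{Psi} and \eqref{D},
\[
e_2\dot m_1=-D\Psi+(-2+e_1)y\dot m_2+e_2n .
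\]
Insert \eqref{split} into \eqref{L4}. The new unknown $G=\dot\Om-q\Psi$ satisfies
\[
(D-1)G+\frac{\beta K}{\mu}\dot m_1=R_5,\qquad R_5=R_4-q\big((-2+e_1)y\dot m_2+e_2n\big)-(Dq-q)\Psi .
\]
Since $\mu^{1/2}|q|_1\lesssim\eta y^{-9/8}$, \eqref{aux} gives $\|\mu^{1/2}R_5\|+\|\mu^{1/2}q\Psi\|\lesssim\cR+\eta\cN'$. Hence, by \eqref{energy},
\begin{equation}\label{G}
\|\mu^{1/2}\dot\Om\|^2\lesssim\cR^2+\eta^2\cN'^2+\Big|\int\beta Kq\,\dot m_1\Psi\Big|+\Big|\int\beta K\dot m_1\dot\Om\Big| .
\end{equation}
In the first integral, $\dot m_1\Psi=-\frac12\p_\vp\Psi^2+n\Psi$. After an integration by parts, it is bounded by
\[
C\eta^2\int y^{-3/2-2\de}(\Psi^2+n^2)\lesssim\eta^2\cN'^2 .
\]

For the second integral, multiply \eqref{L2} by $\dot m_1$. Use \eqref{L1} to move the derivative $\p_y$, and use the second equation in \eqref{L3} to eliminate $\Om\dot m_1$. With \eqref{L0}, this gives the identity
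\begin{equation}\label{ray}
K\dot m_1\dot\Om=\dv(\dot A_2\dot m)+(H\dot U+R_0)\cdot\p_\vp\dot U+\dot K\,(3\dot A_2+m_1\dot\Om-R_3)-\dot m_1R_1 .
\end{equation}
Since $H$ is symmetric, $H\dot U\cdot\p_\vp\dot U=\frac12\p_\vp(H\dot U\cdot\dot U)-\frac12(\p_\vp H)\dot U\cdot\dot U$. Multiply \eqref{ray} by $\beta$ and integrate by parts in the first two terms. Do the same in the last term, using \eqref{Psi}. By the bound on $\nabla\beta$, the interior terms are at most
\[
C\eta\int y^{-\de}\Big(|\dot U|^2+|R_0|_1^2+R_3^2+y^2\dot\Om^2+(|\Psi|+|n|)(|R_1|+|\p_\vp R_1|)\Big)\lesssim\eta\big(\cN'^2+\|\dot\Om\|_{7/8}^2\big).
\]
By \eqref{trace} and \eqref{L1}, the boundary term $\int\beta\dot A_2\dot m_1d\vp$ is $O(\eta\cN'^2)$ on $y=1$, and $O(\eta\ka^{1/4-\de}\cN'^2)$ on $y=\ka$. Finally, $\|\dot\Om\|_{7/8}\lesssim\|\mu^{1/2}\dot\Om\|$. So \eqref{G} and \eqref{ell} prove the proposition for small $\eta$.
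\end{proof}

\textbf{Step 4. Uniqueness and stability.}

\begin{proposition}\label{stab}
If $\eta$ is small, any two admissible solutions with the same $\ka\ge0$ satisfy $\cN+d\lesssim\|\dot f\|_{C^3}$.
\end{proposition}

\begin{proof}
The differences satisfy \eqref{L0}--\eqref{L4} about the first solution, with
\[
R_1=\dot K\dot\Om,\quad R_2=\dot m_2\dot\Om,\quad R_3=-\dot m_1\dot\Om,\quad KR_4=\dot K\Om^{(2)}-\dot m_2\p_\vp\Om^{(2)}-\dot m_1\p_y\dot\Om .
\]
By \eqref{pot}, Taylor's formula and Lemma \ref{outer}, $|R_0|_1\lesssim\eta|\dot U|+d$. We claim that
\begin{equation}\label{claim}
\cR\lesssim d+\eta\big(\cN'+\|\dot\Om\|_{7/8}\big).
\end{equation}
The last two terms of $\cR$ are controlled by Lemma \ref{outer}. In each product we estimate one factor pointwise, by Lemma \ref{low} or by $|\dot m_1|\lesssim\eta y$, choosing the differentiated factor if there is one. This handles every term except the part $Z_2(\Psi/y)\,Z_1\dot\Om$ of $\dot m_1\p_y\dot\Om$. For that term, write
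\[
\mu^{1/2}|Z_2(\Psi/y)||Z_1\dot\Om|\lesssim y^{-\de/2}|Z_2(\Psi/y)|^2+y^{3/2-\de/2}|Z_1\dot\Om|^2 .
\]
On each dyadic strip in $y$, apply the Gagliardo-Nirenberg inequality $\|ZF\|_{L^4}^2\lesssim\|F\|_{L^2}\sup|F|_2$. Since $|\Psi/y|_2\lesssim\eta$ and $|\dot\Om|_2\lesssim\eta y^{-1/2-\de}$, the $L^2$ norm of the right side is at most $C\eta(\|\Psi\|_{-9/8}+\|\dot\Om\|_{7/8})$. This proves \eqref{claim}. Proposition \ref{linear} now gives $\cN'\lesssim d$.

It remains to prove $d\lesssim\|\dot f\|_{C^3}$. Suppose that this fails for every small $\eta$. Then there is a sequence of pairs with $\eta\to0$ and $\|\dot f\|_{C^3}/d\to0$. Divide the differences by $d$. By Lemma \ref{outer}, along a subsequence $\dot\zeta$ converges in $C^2$ and $(\dot U,\dot\Om)$ converges in $C^1\times C^0$ on each $Y_\ell$. Since $\|\dot U\|_{-1/8}$ is bounded, $\dot U$ also converges in $L^2$. So the limit is not zero.

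The limit solves \eqref{tr}, \eqref{shock}, \eqref{mc} and \eqref{cr}, linearized at the background with $f=0$. By \eqref{Psi} and \eqref{aux}, every Fourier coefficient of its $\dot m_1$ belongs to $L^2(y^{-9/4}dy)$. Such a coefficient cannot have a nonzero limit at $y=0$. Lemma \ref{modes} therefore shows that the limit is zero, a contradiction.
\end{proof}

\textbf{Step 5. Estimates of higher derivatives.}

\begin{proposition}\label{high}
If $\eta$ is small, every smooth admissible solution with $\ka>0$ satisfies $\|(w,\zeta)\|_*+\sup|U|_5\lesssim\eps$.
\end{proposition}

\begin{proof}
Comparison with the background in Proposition \ref{stab} gives $\|U\|_{-1/8}+\|\zeta\|_{L^2}\lesssim\eps$. So the norms in the second part of Lemma \ref{outer} are at most $C_\ell\eps$, and by Lemma \ref{low},
\begin{equation}\label{Om4}
|\Om|_4\lesssim\eps y^{-1/2-\de}.
\end{equation}
Put $P=\||U|_8\|_{-1/8}$ and $W=\|\mu^{1/2}|\Om|_8\|$. The products below carry at most nine derivatives in total. Thus at most one factor carries more than four, and all the others are estimated pointwise.

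\emph{Normal derivatives.} Since $\p m_1/\p A_1>0$, we can solve \eqref{mc} and the first equation in \eqref{cr} for $\p_yU$:
\begin{equation}\label{normal}
\p_yU=G_0+G_1\p_\vp U+G_2\Om .
\end{equation}
The $G_i$ are smooth functions of $y$, $U$ and the derivatives of $f,\zeta$ up to order two, and $G_0$ vanishes for the background. Hence
\[
|Z_1U|_7\lesssim y\big(\eps+|U|_8+|\Om|_7+\eps y^{-1/2-\de}|U|_7\big).
\]
We use this for $y$ below a small constant, and Lemma \ref{outer} above it. This gives
\begin{equation}\label{P}
P\lesssim\eps+W+\sum_{j=1}^8\|\p_\vp^jU\|_{-1/8}.
\end{equation}

\emph{The normal velocity.} Let $N=m_1/y+2\bar K$, so that $Ke_1=N+2(K-\bar K)$ and $|N|_4\lesssim\eta$. By \eqref{mc} and \eqref{porous},
\begin{equation}\label{N}
\p_y(yN)=(Z_1+1)N=-\p_\vp m_2-2(K-\bar K),\qquad N=-2(K-\bar K)\ \text{ on }y=\ka .
\end{equation}
Integrating, and using \eqref{hardy} and \eqref{trace}, we get $\|\p_\vp^jN\|_{-1/8}\lesssim\eps+P$ for $j\le7$. Derivatives containing $Z_1$ are then read off from \eqref{N}. Thus
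\begin{equation}\label{e}
\|Z^\alpha N\|_{-1/8}+\|Z^\alpha e\|_{-1/8}\lesssim\eps+P\qquad\text{for }|\alpha|\le8,\ \alpha\ne(0,8).
\end{equation}
The same bound holds for $\p_\vp^8e_2$ and for $\p_\vp^8e_1-\p_\vp^8m_1/(yK)$.

\emph{The vorticity.} For $|\alpha|\le8$,
\[
(D-1)Z^\alpha\Om=-\sum_{0<\alpha'\le\alpha}\binom{\alpha}{\alpha'}Z^{\alpha'}e\cdot ZZ^{\alpha-\alpha'}\Om .
\]
A term with $|\alpha'|\le4$ is $O(\eta|\Om|_8)$. By \eqref{Om4}, a term with $|\alpha'|\ge5$ is $O(\eps y^{-1/2-\de}|Z^{\alpha'}e|)$. So \eqref{energy} and \eqref{e} give
\begin{equation}\label{mixed}
\|\mu^{1/2}Z^\alpha\Om\|\lesssim\eps+\eta(P+W)\qquad\text{for }\alpha\neq(0,8).
\end{equation}

Now let the dot denote $\p_\vp^j$, with $1\le j\le8$. The computation just made shows that \eqref{L4} holds with $\|\mu^{1/2}R_4\|\lesssim\eps+\eta(P+W)$, since the only term not covered by \eqref{e} is the one kept on the left of \eqref{L4}. Equations \eqref{L0}--\eqref{L3} follow by differentiating \eqref{pot}, \eqref{mc}, \eqref{porous} and \eqref{cr}.

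Every term of $R_0$ contains a derivative of $f$ or $\zeta$, or at least two differentiated factors of $U$. Hence $|R_0|_1\lesssim\eps+\eta|U|_8$. The remainders $R_1$, $R_2$ and $R_3$ are linear combinations of
\[
\p_\vp^iK\,\p_\vp^{j-i}\Om,\qquad \p_\vp^im_2\,\p_\vp^{j-i}\Om,\qquad y\,\p_\vp^iN\,\p_\vp^{j-i}\Om\qquad(0<i<j),
\]
respectively. Estimating these products as above gives $\cR\lesssim\eps+\eta(P+W)$. Proposition \ref{linear}, \eqref{P} and \eqref{mixed} now yield $P+W\lesssim\eps+\eta(P+W)$. Thus $P+W\lesssim\eps$.

\emph{Pointwise bounds.} Sobolev's inequality in the variables $(\log y,\vp)$ gives $|U|_6\lesssim\eps y^{-3/8}$ and $|\Om|_6\lesssim\eps y^{-5/4-\de}$. Interpolating with \eqref{Om4} on dyadic strips, we get $|\Om|_5\lesssim\eps y^{-7/8-\de}$. Then \eqref{normal} gives $|\p_yZ^\alpha U|\lesssim\eps y^{-7/8-\de}$ for $|\alpha|\le5$. This is integrable in $y$, so $|U|_5\lesssim\eps$. Finally \eqref{N} gives $|N|_4\lesssim\eps$, and therefore $|w|_4\lesssim\eps$.
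\end{proof}

\textbf{Step 6. Existence for a porous piston.} Let $0<\ka\le\eta$. Let $\mathcal B$ be the closed ball $\|\cdot\|_*\le\eta$ in the Banach space
\[
\{(w,\zeta)\in C^4(\overline{\DD_\ka})^2\times C^5(\T):\ w_1=0\text{ on }y=\ka\}.
\]
We define a map $\cT_f$ on $\mathcal B$. Given $(\hat w,\hat\zeta)\in\mathcal B$, solve \eqref{tr} with the data in \eqref{shock}. Because of the mollifier, the solutions $\hat B$ and $\hat\Om$ belong to $C^4$. When evaluating $\rho$ and $c$, we replace $\hat B$ by $\bar B+\Theta(\hat B-\bar B)$. Here $\Theta$ is smooth, is the identity on $[-\sqrt\eta,\sqrt\eta]$, and is bounded by $2\sqrt\eta$.

In terms of $z=(yw_1,w_2)$, the system \eqref{dc} has the form
\[
l_1(y)\p_yz_1+\p_\vp z_2+\Gamma_1\cdot\nabla z=F_1,\qquad l_2(y)\p_yz_2-\p_\vp z_1+\Gamma_2\cdot\nabla z=F_2 ,
\]
with $l_1=(1-\bar v^2/\bar c^2)/\bar x'$ and $l_2=1/\bar x'$. The $\Gamma_i$ and $F_i$ involve no derivatives of $w$, $B$ or $\Om$, and only one derivative of $\zeta$. We evaluate them at the hatted quantities. They are then of class $C^4$, and $|\Gamma_i|\lesssim\sqrt\eta$. We add an unknown constant $c_*$ to $F_1$ and impose
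\[
z_1(\ka,\cdot)=0,\qquad z_1(1,\cdot)=\hat su_H(\hat s)-\hat r^2-\bar a(1),\qquad \int_\T\frac{z_2(1,\vp)}{\hat su_H(\hat s)}\,d\vp=0 .
\]

Suppose first that $\Gamma_i=0$ and that $\hat s$ is constant in the last condition. Each nonzero Fourier mode $k$ then reduces to a Dirichlet problem for $l_2(l_1z_1')'-k^2z_1$. The zero mode is solved by integration, and determines $c_*$. So the problem is uniquely solvable in $H^1\times\mathbb R$, with a bound independent of $\ka$. By perturbation the same is true for the actual coefficients, and elliptic regularity gives $z\in C^{4,1/2}$. Define $\zeta$ by
\[
\zeta'=-\frac{z_2(1,\cdot)}{\hat su_H(\hat s)},\qquad \int_\T\zeta=\int_\T\hat\zeta+c_*,
\]
and put $\cT_f(\hat w,\hat\zeta)=(w,\zeta)$. The pair $(\hat B,\hat\Om)$ is bounded in $C^4$, so it depends continuously on the data in $C^{3,1/2}$. Thus $\cT_f$ is bounded and continuous, jointly with $f$, into $C^{4,1/2}\times C^{5,1/2}$. In particular it is compact.

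At a fixed point $c_*=0$. On the largest strip $Y_\ell$ where $|B-\bar B|\le\sqrt\eta$, Lemma \ref{equiv} applies, and the proof of Lemma \ref{low} gives $|B-\bar B|\lesssim\eta$. So this strip is the whole domain, and the truncation is inactive. Every fixed point is therefore an admissible solution. It is smooth, because the gain of one derivative can be repeated.

We now fix $\eta$. Choose $\eps_0\le\eta$ so that the bound in Proposition \ref{high} is smaller than $\eta$ for $\eps\le\eps_0$. Then $\cT_{\lambda f}$ has no fixed point on $\p\mathcal B$ for $0\le\lambda\le1$, and the only fixed point of $\cT_0$ is $0$.

The map $\cT_0$ is Fr\'echet differentiable at $0$. Indeed, the error in linearizing $(\hat B,\hat\Om)$ is of second order in $C^3$ and of first order in $C^4$, hence of order $3/2$ in $C^{3,1/2}$. By the argument of Lemma \ref{equiv}, a fixed point of $\cT_0'(0)$ solves the problem linearized at the background, with no variation of the radial velocity on $y=\ka$. It vanishes by Lemma \ref{modes}. Since $I-\cT_0'(0)$ is injective, the Leray-Schauder index of $\cT_0$ at $0$ is $\pm1$ \cite[Chapter 2]{D85}. By homotopy invariance, $\cT_f$ has a fixed point in $\mathcal B$.

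\medskip
\textbf{Step 7. Completion of the proofs.} By Lemma \ref{outer} and Proposition \ref{high}, as $\ka\to0$ a subsequence of these solutions converges in $C^9(Y_\ell)\times C^{10}(\T)$ for every $\ell>0$. The limit solves $\mathrm P_0$ and satisfies
\[
\|(w,\zeta)\|_*+\sup|U|_5+\|\zeta\|_{C^{10}}\le C\eps .
\]
Uniqueness and \eqref{lip} follow from Proposition \ref{stab} and Lemma \ref{outer} with $\ka=0$. This proves Theorem \ref{thm2}.

By Lemma \ref{equiv}, the limit solves \eqref{ss}--\eqref{RH}, and $s>c(\rho_0)$ since $s$ is close to $r_s$. Lemma \ref{low} applies with $C\eps$ in place of $\eta$, and gives $|\Om|\lesssim\eps y^{-1/2-C\eps}$. By \eqref{normal}, $\p_yU$ obeys the same bound, while $\p_\vp U$ is bounded. This gives the H\"older continuity. Only the last assertion of Theorem \ref{main} remains.

From \eqref{tr} and \eqref{mc} we get $\dv(\Om^2m)=0$. Hence, for every $y>0$,
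\[
\int_\T(-m_1)\Om^2\,d\vp=\int_\T m_0\Om_0^2\,d\vp .
\]
Since $-m_1$ is comparable to $y$, the vorticity can be square integrable only if $\Om_0\equiv0$. In that case $s$ is constant by \eqref{Sprime}. As $s=r$ at the extrema of $\zeta$, the shock is a circle centered at the origin. By \eqref{crocco} and \eqref{dc}, $-B$ is then a potential for $v$ and solves a rotation invariant elliptic equation of second order. Its angular derivative at fixed $r$ solves a linear elliptic equation with $C^1$ coefficients and has zero Cauchy data on the shock. It vanishes by unique continuation. So the flow is radial, and the piston lies where $v$ first vanishes, which is a centered circle. Thus $f$ is constant, and Theorem \ref{main} is proved. \qed

\section{Appendix}

Here primes on radial functions denote $d/dr$, and $M=|\bar v|/\bar c$.

\begin{proof}[Proof of Lemma \ref{bg}]
For a radial flow, with $\bar u=\bar v+r$, the system \eqref{ss} becomes
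\[
(1-M^2)\bar u'=-\bar u/r,\qquad \bar h'=-\bar v\,\bar u' .
\]
At $r_s$ we have $\bar u=u_H>0$, $\bar v<0$ and $M<1$. As $r$ decreases, and as long as $\bar v<0$, both $\bar u$ and $\bar h$ increase, while $\bar v'<-1$. So $M$ decreases, and the solution continues smoothly until $\bar v$ vanishes. This happens at a radius $r_0=\bar u(r_0)>0$.
\end{proof}

\begin{lemma}\label{modes}
Consider a solution of the Euler equations and of \eqref{shock}, linearized at the background with $f=0$, and take its $k$-th Fourier mode. If the $k$-th coefficient of the shock displacement is zero, the whole mode vanishes. Otherwise the mode extends continuously to $[r_0,r_s]$, apart from its vorticity. The variations at fixed $\xi$ of the radial velocity and of the radial mass flux then vanish nowhere on $[r_0,r_s]$.
\end{lemma}

For $y\le\frac12$, variations at fixed $\xi$ agree with variations at fixed $(y,\vp)$.

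\begin{proof}
Let $\dot r(\vp)$ be the displacement of the shock, and let $\sigma=S'(r_s)\dot r$. The linearized vorticity equation gives $\dot\Om=y^{-1/2}\p_\vp\sigma/(2\bar K)$. So \eqref{crocco} becomes
\[
\dot v=-\nabla_\xi\dot B+\sqrt y\,\nabla_\xi\sigma .
\]
Let $V(r)$, $Q(r)$ and $\sigma_k$ be the $k$-th coefficients of $\dot B$, of the variation of $r\rho v_r$, and of $\sigma$. The coefficients of $\dot v_r$ and $\dot\rho$ are $-V'$ and $\bar\rho(V+\bar vV')/\bar c^2$. The definition of $Q$ and the mass equation give
\begin{equation}\label{sys}
-(1-M^2)V'=\frac{Q}{r\bar\rho}+\frac{|\bar v|}{\bar c^2}V,\qquad
-Q'=\frac{k^2\bar\rho}{r}\big(V-\sqrt y\,\sigma_k\big)+\frac{2r\bar\rho}{\bar c^2}\big(V+\bar vV'\big).
\end{equation}
To first order, on the shock we have $B=h(\rho_0)+\frac12r^2+S(r)$ and $r\rho v_r=-\rho_0r^2$. For the background, $\bar B'=-\bar v$ and $(r\bar\rho\bar v)'=-2r\bar\rho$. Using \eqref{Sprime}, we find
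\[
V(r_s)=u_H\Big(1-\frac{u_H}{r_s}\Big)\dot r_k,\qquad Q(r_s)=2r_s(\rho_H-\rho_0)\dot r_k,\qquad \sigma_k=-\frac{u_H^2}{r_s}\dot r_k .
\]
The system \eqref{sys} is linear, with continuous coefficients on $[r_0,r_s]$. So the mode is $\dot r_k$ times the solution for $\dot r_k=1$. For that solution $\sigma_k<0$, and $V,Q>0$ at $r_s$. As long as $V$ and $Q$ are positive, \eqref{sys} gives first $V'<0$ and then $Q'<0$. Both functions therefore increase towards the piston. Hence $Q>0$ and $-V'>0$ on all of $[r_0,r_s]$.
\end{proof}

\end{document}
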